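\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}

\begin{document}

\title[The smallest free actions that extend but not to handlebodies]{The smallest free actions on surfaces that extend but not to handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hidalgo proved that some free action of a finite group on a closed orientable surface extends to a compact $3$-manifold but to no handlebody, and left open the size of the smallest example. We show that the least order of such a group is $32$ and the least genus is $33$, and that exactly one action attains them. Among groups of odd order, the least order is $729$. We also construct, over every quotient surface of genus at least two, free actions that extend freely although the first homology of every extension has rank exceeding the genus by as much as desired.
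\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of orientation-preserving homeomorphisms of a closed oriented surface $S$ of genus $g$. An {\it extension} of this action is a compact connected orientable $3$-manifold $M$ with $\partial M=S$, together with an action of $G$ on $M$ that restricts to the given one. We consider free actions on $S$, and we write $R=S/G$ for the quotient surface and $\gamma$ for its genus. The action on $M$ is allowed to have fixed points; if it has none, the extension is called {\it free}.

Free actions of abelian and dihedral groups extend to handlebodies \cite{H94,RZ}. Reni and Zimmermann \cite{RZ} found free actions that do not, and raised the question of whether a free action can extend without extending to a handlebody. After work of Dom\'inguez and Segovia \cite{DS}, Samperton \cite{Sa} showed that all free actions of $G$ extend if the Bogomolov multiplier of $G$ vanishes, and he found free actions with no extension at all (see also \cite{ASSU,SS}). Hidalgo \cite{H} then answered the question: there are free actions that extend, but not to a handlebody. He also reports that Boggi, Samperton and Segovia can obtain such actions by other methods; we have not seen that work.

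The examples of \cite{H} have odd order and $\gamma=2$. They are defined by intersecting a mapping class group orbit of normal subgroups of $\pi_1(R)$, and the resulting groups are not computed. That paper ends with a question of its referee, who asks for the smallest example with $\gamma=2$. The first odd order left undecided there is $243$.

We answer this question, both among all finite groups and among groups of odd order, with no restriction on $\gamma$. We also exclude many more manifolds than handlebodies. For a prime $p$, put
$$d_p(M)=\dim H_2(M;\F_p)=\dim H_1(M;\F_p)-g .$$
This number is zero for a handlebody, and for any manifold with the mod $p$ homology of one. Our results are the following.

\begin{enumerate}
\item Up to topological equivalence, exactly one free action of a group of order at most $32$ fails to extend to a handlebody. It is an action of the extraspecial group $2^{1+4}_-$ in genus $33$. It extends, and every extension has $d_2(M)>0$ (Theorem \ref{T32}).
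\item If $|G|$ is odd and less than $729$, or divides $p^5$ for an odd prime $p$, then every extendable free action of $G$ extends to a handlebody. For each odd $p$, some group of order $p^6$ has an extendable free action with $\gamma=2$ all of whose extensions have $d_p(M)>0$ (Theorem \ref{T729}).
\item For every $\gamma\geq 2$ and every $k$, there is an explicit group of odd order acting freely with quotient genus $\gamma$, such that the action has a free extension and every extension has $d_{11}(M)\geq k$ (Theorem \ref{Tlarge}).
\end{enumerate}

Let us outline the proofs, none of which uses a computer. Hidalgo rules out handlebodies by controlling the images in $G$ of all dividing simple loops of $R$. We work instead with an arbitrary extension $M$ and bound the homology of the branch locus of $M\to M/G$ in terms of $d_p(M)$, by a transfer argument in the spirit of Smith theory (Section \ref{S:cond}). In each example, the commuting pairs of $G$ are too scarce for so small a branch locus to exist. For the minimality statements we remove from $R$, one at a time, handles with abelian monodromy. This reduces the problem to genus two, where the main case is that of groups of order $p^5$ (Section \ref{S:small}).

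The first result owes much to Livingston \cite{L}. He proved that $32$ is the least order of a quotient of the genus two surface group that kills no essential simple loop, by matching the commutator form of $2^{1+4}_+$ with the intersection form. We use the same matching for the other extraspecial group. The distinction matters: we shall see that Livingston's action does extend to a handlebody.

\section{Preliminaries}

We write $[a,b]=aba^{-1}b^{-1}$ and $H_2(G)=H_2(G;\Z)$.

\subsection{Free actions and branch loci}\label{SS:branch}
A free action corresponds to a surjective homomorphism $\theta:F_\gamma\to G$, where
$$F_\gamma=\pi_1(R)=\langle x_1,y_1,\ldots,x_\gamma,y_\gamma: [x_1,y_1]\cdots[x_\gamma,y_\gamma]=1\rangle,$$
and $g=1+|G|(\gamma-1)$. A {\it geometric basis} is the image of these generators under an orientation-preserving homeomorphism. We use the same letters for homology classes, with $x_i\cdot y_i=1$. Every symplectic basis of $H_1(R;\F_p)$ comes from a geometric basis \cite[Chapter 6]{FM}. Any homomorphism $\theta:F_\gamma\to G$, surjective or not, sends the fundamental class of $R$ to a class $[\theta]\in H_2(G)$.

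Let $M$ be an extension. A continuous action of a finite group on a $3$-manifold can be replaced by a smooth one, without changing it near a closed invariant set around which it is already smooth \cite[Theorem 1.1]{P}. So, after adding a collar to $M$, we may assume that the action is smooth, and hence simplicial for some triangulation.

The quotient $M/G$ is then an orientable $3$-manifold with boundary $R$. The branch locus $\Gamma$ lies in its interior and is a disjoint union of circles and trivalent graphs. The stabilizer of a point over a vertex is a non-cyclic subgroup of ${\rm SO}(3)$, generated by the meridians of the three adjacent edges. Thus $\Gamma$ is a link if $|G|$ is odd. Let $T$ be the boundary of a regular neighborhood of $\Gamma$. The covering is unbranched between $R$ and $T$, so
\begin{equation}\label{E:bord}
[\theta]=[T]\quad\hbox{in } H_2(G).
\end{equation}

\subsection{Toral classes}\label{SS:toral}
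A commuting pair in $G$ defines a homomorphism $F_1\to G$, whose class is called {\it toral}. The toral classes generate a subgroup $M_0(G)$ of $H_2(G)$. The next lemma is contained in \cite{Sa}.

\begin{lemm}\label{L:sam}
The free action given by $\theta$ has a free extension if $[\theta]=0$, and it extends if $[\theta]\in M_0(G)$. Conversely, if $|G|$ is odd and the action extends, then $[\theta]\in M_0(G)$.
\end{lemm}
\begin{proof}
The group $H_2(G)$ is the bordism group of free oriented $G$-surfaces. This gives the first claim. It also gives the second, as a free action on a torus extends to a solid torus. The converse follows from \eqref{E:bord}.
\end{proof}

We detect classes by central extensions. If $E$ is a central extension, with kernel $K$, of $G$ or of a quotient of $G$, there is a homomorphism $\kappa_E:H_2(G)\to K$ with
$$\kappa_E([\theta])=[\tilde a_1,\tilde b_1]\cdots[\tilde a_\gamma,\tilde b_\gamma],$$
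where $\tilde a_i,\tilde b_i\in E$ are lifts of $\theta(x_i),\theta(y_i)$. By the universal coefficient theorem, every homomorphism $H_2(G)\to\Q/\Z$ arises in this way from a central extension of $G$.

\subsection{Abelian handles}\label{SS:handles}
Suppose that the preimage of some family of disjoint simple loops of $R$ cuts $S$ into planar surfaces. We call such a family a {\it Schottky system}. The action then extends to a handlebody: attach $2$-handles equivariantly to $S\times[0,1]$ along the lifted loops, and cone off the resulting spheres.

Let $\theta:F_\gamma\to G$ be any homomorphism. A {\it handle} is a one-holed torus in $R$. It is {\it abelian} if its fundamental group has abelian image, that is, if $\theta$ kills its boundary. We say that $\theta$ {\it splits} if $R$ contains $\gamma$ disjoint abelian handles. This is automatic for $\gamma\leq 1$, and for $\gamma=2$ one abelian handle is enough.

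If $\theta$ splits, then $[\theta]\in M_0(G)$. If $\theta$ is also surjective, then the action extends to a handlebody, since the boundaries of the handles, together with one non-dividing loop in each, form a Schottky system \cite[Proposition 2]{H}.

To {\it pinch} an abelian handle is to replace it by a disc. This produces a homomorphism $\theta':F_{\gamma-1}\to G$ such that $[\theta]-[\theta']$ is toral. If $\theta'$ splits, so does $\theta$, because handles can be isotoped off the disc.

Say that $G$ has {\it depth at most $k$} if there is a chain $G=G_0\trianglerighteq G_1\trianglerighteq\cdots\trianglerighteq G_k$ with cyclic quotients and with $G_k$ abelian. Depth at most one means abelian-by-cyclic. A group of order dividing $p^4$ has an abelian normal subgroup of index at most $p$, so a group of order $p^5$ has depth at most two. The following lemma iterates an argument of Edmonds (see \cite[Section 4]{L}, and also \cite[Proposition 1]{H}); its first part is due to Nielsen.

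\begin{lemm}\label{L:peel}
Let $\theta:F_\gamma\to G$ be a homomorphism.
\begin{enumerate}
\item If $A\trianglelefteq G$ and $G/A$ is cyclic, there is a geometric basis all of whose elements, except perhaps $x_1$, are sent into $A$.
\item If $G$ has depth at most $k$ and $\gamma>k$, there is an abelian handle.
\item If $G$ is abelian-by-cyclic, then $\theta$ splits.
\end{enumerate}
\end{lemm}
\begin{proof}
The map $H_1(R;\Z)\to G/A$ factors through a surjection onto $\Z$. Such a surjection is given by intersection with a non-dividing simple loop, which we take as $y_1$. This proves (1), and the same proof works for a surface with one boundary component. Applying it $k$ times, we find a subsurface of genus $\gamma-k$ whose fundamental group is sent into $G_k$. This gives (2), and (3) follows by repeated pinching.
\end{proof}

\subsection{Changes of basis in genus two}
For $\gamma=2$ we write $(a,b,c,d)$ for the image of a geometric basis $(x_1,y_1,x_2,y_2)$. Dehn twists in the second handle replace $(c,d)$ by $(cd^{\pm1},d)$ or $(c,dc^{\pm1})$. They fix $a$, $b$ and $[c,d]$, and they realize all of ${\rm SL}_2(\Z)$ on the homology of that handle. The powers of the twist called $\sigma_3$ in \cite{H} give the moves
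\begin{equation}\label{E:twist}
(a,b,c,d)\mapsto (w^ka,\,b,\,c,\,w^kd),\qquad w=c^{-1}b,\quad k\in\Z .
\end{equation}

\section{A homological condition on extensions}\label{S:cond}

All of our non-extension results rest on the following inequality.

\begin{lemm}\label{L:transfer}
Let $M$ be an extension of a free action of $G$ with quotient genus $\gamma$, and let $Y=M/G$. Let $L$ be a union of circles and closed edges of the branch locus, all having branching order divisible by $p$. Then
$$\dim H_2(Y,L;\F_p)\leq d_p(M)\quad\hbox{and}\quad \dim H_1(L;\F_p)\leq\gamma+d_p(M).$$
\end{lemm}
\begin{proof}
Take coefficients in $\F_p$. Triangulate $Y$ with the branch locus as a subcomplex, and lift the triangulation to $M$. The group $G$ permutes the simplices of dimension $2$ and $3$ freely. So, for $i=2,3$, the map ${\rm tr}:C_i(Y)\to C_i(M)$ that sends a simplex to the sum of its lifts is an isomorphism onto the invariant chains. It commutes with $\partial:C_3\to C_2$.

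Let $\sigma\in C_2(Y)$, and let $\tilde e$ be a lift of an edge $e$ of branching order $n_e$. The coefficient of $\tilde e$ in $\partial\,{\rm tr}(\sigma)$ is $n_e$ times that of $e$ in $\partial\sigma$. Hence ${\rm tr}$ induces a map $H_2(Y,L)\to H_2(M)$.

Suppose that ${\rm tr}(\sigma)=\partial w$. As $M$ is connected and has boundary, $\partial$ is injective on $C_3(M)$, so $w$ is invariant. Then $w={\rm tr}(w')$ and $\sigma=\partial w'$. Thus the induced map is injective, which is the first inequality.

The second follows from the exact sequence
$$0\to H_2(Y)\to H_2(Y,L)\to H_1(L)\to H_1(Y)$$
and from $\dim H_1(Y)-\dim H_2(Y)=1-\chi(Y)=\gamma$.
\end{proof}

\section{Free actions of small groups}\label{S:small}

In this section we prove the splitting results needed for minimality. We begin with the orders that are not the fifth power of a prime.

\subsection{Groups for which every homomorphism splits}

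\begin{lemm}\label{L:types}
Every homomorphism $F_\gamma\to G$ splits if $G$ is one of the following:
\begin{enumerate}
\item[(a)] an abelian-by-cyclic group;
\item[(b)] a subgroup of $G_1\times G_2$, where each $G_i$ has an abelian normal subgroup of index $3$;
\item[(c)] $P\rtimes\Z_3$, where $P$ is non-abelian of order $8$ or $125$, and $\Z_3$ fixes no non-trivial element of $P/Z(P)$;
\item[(d)] the symmetric group ${\mathcal S}_4$.
\end{enumerate}
\end{lemm}
\begin{proof}
Case (a) is Lemma \ref{L:peel}(3). The other groups have depth at most two, so by pinching we may assume $\gamma=2$.

(b) The two maps $H_1(R;\F_3)\to\Z_3$ are given by intersection with two vectors $c_1,c_2$. There is an orthogonal decomposition of $H_1(R;\F_3)$ into two symplectic planes such that each $c_i$ lies in one of them. Indeed, if $c_1,c_2$ are independent and orthogonal, we take them as $y_1,y_2$; otherwise a single symplectic plane contains both. Realize the decomposition by two handles with common boundary $\delta$. For each $i$, one of the handles has abelian image in $G_i$. So $\theta(\delta)=1$.

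(c) Choose a basis with $b,c,d\in P$. If $a\in P$, apply (a) to $P$. Otherwise $[a,b]=[c,d]^{-1}\in Z(P)$ forces $b\in Z(P)$. This subgroup has no automorphism of order $3$, so it is central in $G$, and $[a,b]=1$.

(d) Proper subgroups are of type (a), so assume that $\theta$ is onto. Let $V$ be the normal four-group. Choose a basis with $b,c,d$ even and $a$ odd. Then $[a,b]=[c,d]^{-1}\in V$, so $b\in V$. By surjectivity, we may assume $c\notin V$ after twisting in the second handle. The elements $w^ka$ of \eqref{E:twist} then run through the three involutions of ${\mathcal S}_4/V={\rm GL}(V)$. One of these fixes $b$.
\end{proof}

\begin{prop}\label{P:list}
Suppose that $|G|<32$, or that $|G|$ is odd, less than $729$ and different from $243$. Then every homomorphism $F_\gamma\to G$ splits.
\end{prop}
\begin{proof}
We show that $G$ occurs in Lemma \ref{L:types}. The only groups of order less than $32$ that are not abelian-by-cyclic are ${\rm SL}_2(3)=Q_8\rtimes\Z_3$ and ${\mathcal S}_4$ (see \cite[Section 4]{L}).

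Let $|G|<729$ be odd. Then $G$ is solvable. Let $N$ be its Fitting subgroup and $Q=G/N$. By Gasch\"utz's theorem \cite[III.4]{Hu}, $N/\Phi(G)$ is a direct sum of irreducible $Q$-modules $V_i$ over prime fields, and $Q$ acts faithfully on this sum. Let $Q_i$ be the image of $Q$ in ${\rm GL}(V_i)$.

Suppose that some $Q_i$ is non-abelian. Then $|Q_i|\geq21$, so $|V_i|\in\{9,25,27\}$. The odd parts of $|{\rm GL}_2(3)|$ and $|{\rm GL}_2(5)|$ are $3$ and $15$, which are too small. If $|V_i|=27$, then $|Q_i|<27$, so $|Q_i|=21$; but $7$ does not divide $|{\rm GL}_3(3)|$. Hence $Q$ is abelian. By Schur's lemma, each $Q_i$ is cyclic of order dividing $|V_i|-1$.

Suppose that $Q$ is not cyclic. Then some odd prime $r$ divides two of the $|Q_i|$, say for $i=1,2$, and $r^2|V_1||V_2|$ divides $|G|$. Since $|V_1|\equiv|V_2|\equiv1\pmod{2r}$, this forces $r=3$ and $|V_1|=|V_2|=7$. So $G\cong(\Z_7\rtimes\Z_3)^2$, which is of type (b).

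Now let $Q$ be cyclic. If $N$ is abelian, then $G$ is of type (a). Otherwise $N=P\times B$, where $P$ is a non-abelian Sylow $p$-subgroup of $N$. The nilpotent group $B$ has odd order less than $27$, so it is abelian. If $Q=1$, then $|P|\leq p^4$ because $|G|\neq243$, and $G$ is of type (a). If $Q\neq1$, then $|P|\in\{27,81,125\}$.

If $|P|=125$, then $G=P\rtimes\Z_3$, with a non-trivial action on $P/Z(P)=\F_5^2$. As $3\nmid4$, this action is irreducible, and $G$ is of type (c).

Finally, let $p=3$. A module $V_i$ of characteristic $3$ has order at most $|P|/3$. So $Q_i\neq1$ would require $|V_i|=27$ and $|G|\geq81\cdot13$, which is too large. Hence $Q$ acts faithfully on a quotient of $B$. Since $|B||Q|<27$, we get $|B|=7$, $|Q|=3$ and $|P|=27$. Then $G$ embeds in $G/P\times G/B$, whose factors have orders $21$ and $81$. So $G$ is of type (b).
\end{proof}

\subsection{Groups of order $p^5$}
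Let $G$ be extraspecial of order $32$, and put $V=G/Z(G)\cong\F_2^4$. Commutators define a symplectic form $\omega$ on $V$, and squares define a quadratic form ${\mathfrak q}$ whose associated bilinear form is $\omega$. We call $\theta:F_2\to G$ {\it isometric} if it induces an isometry from $H_1(R;\F_2)$, with its intersection form, onto $(V,\omega)$.

\begin{prop}\label{P:p5}
Let $|G|=p^5$, and let $\theta:F_2\to G$ be a homomorphism that does not split. If $p$ is odd, then $[\theta]\notin M_0(G)$. If $p=2$, then $G$ is extraspecial and $\theta$ is isometric.
\end{prop}
\begin{proof}
By Lemma \ref{L:peel}(3), $\theta$ is onto and $G$ is not abelian-by-cyclic. Choose a central subgroup $Z$ of order $p$, and a subgroup $A\supset Z$ of index $p$ with $A/Z$ abelian. Then $A$ is non-abelian, so $[A,A]=Z$. The commutator makes $A/Z(A)$ a non-zero symplectic space over $\F_p$, of dimension at most three. Hence $|A/Z(A)|=|Z(A)|=p^2$.

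Choose a basis with $b,c,d\in A$ and $a\notin A$. The element $z=[a,b]=[c,d]^{-1}$ is non-trivial, so it generates $Z$, and $c,d$ form a basis of $A/Z(A)$. The move \eqref{E:twist} gives
$$[w^ka,b]=z\,[c,b]^{-k}.$$
This is never trivial, since $\theta$ does not split, so $[c,b]=1$. The same argument applies after replacing $c$ by $cd$, so $[d,b]=1$. Therefore $b\in Z(A)$, and $Z(A)=\langle b\rangle Z$. In particular, $Z(A)/Z$ is contained in the subgroup of $A/Z$ fixed by $a$. We distinguish two cases.

\smallskip
\noindent{\it Case 1: the fixed subgroup equals $Z(A)/Z$.}
The endomorphism $u\mapsto[a,u]$ of $A/Z$ has image of order $p^2$, so $[G,G]$ has index $p^2$ in $G$. For $p=2$, this makes $G$ dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.5]{Go}, and these groups are abelian-by-cyclic. So $p$ is odd.

An element $h\notin A$ acts on $A/Z$ and on $Z(A)$ as some $a^i$ with $p\nmid i$. Its fixed subgroup in $A/Z$ is thus $Z(A)/Z$, and $[h,b]=z^i\neq1$. It follows that $C_A(h)=Z$ and $C_G(h)=\langle h\rangle Z$. In particular $a^p\in Z$.

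We now use Baer's construction. The operation $u+v=uv[u,v]^{-1/2}$ makes $A$ into an abelian group $A^+$, with $A^+/Z=A/Z$. Conjugation by $a$ is an automorphism $\alpha$ of $A^+$ of order $p$. So $E=A^+\rtimes\langle\alpha\rangle$ is a central extension of $G/Z$ by $Z$.

A commuting pair of $G$ either lies in $A$ or generates a cyclic subgroup of $G/Z$. In both cases its lifts to $E$ commute, so $\kappa_E$ vanishes on $M_0(G)$. On the other hand, $c$ and $d$ commute in $E$, so $\kappa_E([\theta])=\alpha(b)-b=z$. Thus $[\theta]\notin M_0(G)$.

\smallskip
\noindent{\it Case 2: the fixed subgroup is larger.}
After twisting in the second handle, we may assume that $d$, like $b$, is central modulo $Z$. Identify $Z$ with $\F_p$ by $z\mapsto1$. An element $h\in G$ that is central modulo $Z$ defines a linear form $f_h(v)=[\theta(v),h]$ on $H_1(R;\F_p)$. This form is additive in $h$ and does not change when $h$ is conjugated.

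\smallskip
\noindent{\it Claim. Let $\beta$ be a non-dividing simple loop such that $h=\theta(\beta)$ is central modulo $Z$. Then $f_h$ is a non-zero multiple of the form $v\mapsto v\cdot\beta$.}
\smallskip

Otherwise there is a $v$ with $v\cdot\beta=1$ and $f_h(v)=0$. Take a geometric basis with $y_1'=\beta$. As $f_h(\beta)=0$, we may assume $v=x_1'+u$ with $u\in\langle x_2',y_2'\rangle$. Then $v$ is represented by a simple loop meeting $\beta$ once: either $x_1'$ itself, or its band sum with a simple loop in the second handle. A regular neighborhood of the union of this loop and $\beta$ is an abelian handle. This contradiction proves the claim.

Since $[a,b]=z$ and $[c,d]=z^{-1}$, the claim gives $f_b(v)=v\cdot y_1$ and $f_d(v)=-v\cdot y_2$. Apply the claim to a band sum of $y_1$ and $y_2$, of homology class $y_1+y_2$. Its form is $v\mapsto v\cdot(y_1-y_2)$. This forces $p=2$.

The subgroup $B=\langle b,d\rangle Z$ is abelian of order $8$ and central modulo $Z$. The map $h\mapsto f_h$ on $B$ has image $\Z_2^2$, so its kernel is $Z$ and $B/Z\cong\Z_2^2$. The group $G/B$ has order $4$ and is not cyclic, so all squares of $G$ lie in $B$.

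Let $\ell$ be a simple loop meeting $y_i$ once, where $i=1$ or $2$. Twisting $y_i$ twice along $\ell$ gives a simple loop $y_i\ell^{\pm2}$. It is homologous to $y_i$ modulo $2$, and its image lies in $B$. By the claim, it has the same form as $y_i$. Hence $\theta(\ell)^2\in Z$.

Take for $\ell$ the loops $x_1$, $x_2$, and a band sum of these two along an arc missing $y_1$. The image of the last one lies in $acB$. As $B/Z$ is central of exponent two, we obtain $a^2,c^2,(ac)^2\in Z$. So $G/Z$ is elementary abelian. The claim now applies to every non-dividing simple loop, and it says that the commutator form pulls back to the intersection form. Thus $G$ is extraspecial and $\theta$ is isometric.
\end{proof}

\begin{prop}\label{P:genus3}
If $|G|=32$ and $\gamma\geq3$, then every homomorphism $\theta:F_\gamma\to G$ splits.
\end{prop}
\begin{proof}
By Lemma \ref{L:peel}(2), we may assume that $\gamma=3$ and that the third handle is abelian. Suppose that $\theta$ does not split. By Proposition \ref{P:p5}, $G$ is extraspecial, and pinching any abelian handle gives an isometric homomorphism.

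Let $\phi:H_1(R;\F_2)\to V$ be the induced map. Every symplectic plane is carried by a handle, which is abelian exactly when the image of the plane is isotropic. So the following holds.
\begin{itemize}
\item[$(*)$] If $\Pi$ is a symplectic plane and $\phi(\Pi)$ is isotropic, then $\phi$ maps $\Pi^\perp$ isometrically onto $V$.
\end{itemize}

If $\phi$ vanishes on $\langle x_3,y_3\rangle$, then the plane $\langle x_3+y_1,y_3\rangle$ has non-zero isotropic image. So, after changing the basis, we may assume that $\phi(y_3)\neq0$, the third handle still being abelian. By $(*)$ and Witt's theorem, we may further assume that
$$\phi(y_3)=\phi(y_1),\qquad \phi(x_3)\in\langle\phi(y_1),\phi(y_2)\rangle.$$
Then $\Pi=\langle x_3+y_2,y_3\rangle$ has isotropic image. The vectors $x_1$ and $x_2+y_3$ lie in $\Pi^\perp$ and are orthogonal, but $\omega(\phi(x_1),\phi(x_2+y_3))=1$. This contradicts $(*)$.
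\end{proof}

\section{The smallest groups which extend but not to handlebodies}

\subsection{Statement of the results}
Let $2^{1+4}_-$ be the central product of the dihedral group of order $8$ and the quaternion group $Q_8$. Define $\theta_-:F_2\to2^{1+4}_-$ by sending $x_1,y_1$ to two involutions that generate the dihedral factor, and $x_2,y_2$ to two generators of $Q_8$. Both commutators equal the central involution, so $\theta_-$ is well defined. It is surjective and isometric, and ${\mathfrak q}$ has Arf invariant $1$.

\begin{theo}\label{T32}
\mbox{}
\begin{enumerate}
\item The free action of $2^{1+4}_-$ in genus $33$ given by $\theta_-$ extends. Every extension $M$ has $d_2(M)>0$; in particular, it is not a handlebody.
\item Every free action of a group of order at most $32$ that is not topologically equivalent to this one extends to a handlebody.
\end{enumerate}
\end{theo}

As $g=1+|G|(\gamma-1)$, this is also the only free action in genus at most $33$ that does not extend to a handlebody.

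\begin{theo}\label{T729}
Let $p$ be an odd prime.
\begin{enumerate}
\item There is a free action of a group of order $p^6$, with quotient of genus two, which extends and all of whose extensions have $d_p(M)>0$.
\item If $|G|$ divides $p^5$, or if $|G|$ is odd and less than $729$, then every extendable free action of $G$ extends to a handlebody.
\end{enumerate}
In particular, $729$ is the least odd order of a group with a free action that extends but not to a handlebody.
\end{theo}

\subsection{Proof of Theorem \ref{T32}}
(1) Add to $R$ a handle with trivial monodromy. This does not change $[\theta_-]$, and the new homomorphism splits by Proposition \ref{P:genus3}. So $[\theta_-]\in M_0(G)$, and the action extends by Lemma \ref{L:sam}.

Suppose that an extension has $d_2(M)=0$, and let $\Gamma$ and $T$ be as in Section \ref{SS:branch}. Lemma \ref{L:transfer} gives $\dim H_1(\Gamma;\F_2)\leq2$, so $\dim H_1(T;\F_2)\leq4$. By \eqref{E:bord}, for all $f,f'\in V^*=H^1(G;\F_2)$,
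$$\langle f\cup f',[T]\rangle=\langle f\cup f',[\theta_-]\rangle .$$
As $\theta_-$ is isometric, the right side is the non-degenerate form dual to $\omega$. So $V^*\to H^1(T;\F_2)$ is injective and preserves the forms. By the dimension bound it is bijective. Dually, $H_1(T;\F_2)\to V$ is a bijective isometry.

A torus component of $T$ would have abelian monodromy, and so isotropic image in $V$. This is impossible. Therefore $\Gamma$ has no circle components, and every edge ends at a vertex.

The meridians of the edges span the kernel of $H_1(T;\F_2)\to H_1(\Gamma;\F_2)$. So their images span a two-dimensional isotropic subspace $\Lambda\subset V$. The preimage of $\Lambda$ in $G$ is abelian and normal, and it contains every vertex stabilizer, since these are generated by meridians. A finite non-cyclic abelian subgroup of ${\rm SO}(3)$ is isomorphic to $\Z_2^2$. Hence every meridian is sent to an involution.

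Thus ${\mathfrak q}$ vanishes on a spanning set of $\Lambda$. It is additive on $\Lambda$, so it vanishes on all of $\Lambda$. This means that its Arf invariant is $0$, a contradiction.

\smallskip
(2) If $\theta$ splits, we are done. By Propositions \ref{P:list}, \ref{P:p5} and \ref{P:genus3}, we may therefore assume that $\gamma=2$, that $G$ is extraspecial of order $32$, and that $\theta$ is isometric. Regard ${\mathfrak q}$ as a form on $H_1(R;\F_2)$.

Suppose that its Arf invariant is $0$, as in Livingston's example. Choose a geometric basis with ${\mathfrak q}(y_1)={\mathfrak q}(y_2)=0$. The loops $y_1$, $y_2$ and $[x_1,y_1]$ cut $R$ into two pairs of pants. The $i$-th has image $\langle\theta(y_i)\rangle Z(G)\cong\Z_2^2$, and its three boundary loops are sent to involutions. Each component of its preimage has Euler characteristic $-4$ and six boundary loops, so it is planar. We have a Schottky system, and the action extends to a handlebody.

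Suppose that the Arf invariant is $1$. The group ${\rm Sp}_4(\F_2)$ is transitive on such forms, so after a homeomorphism of $R$ we may assume that $\theta$ and $\theta_-$ induce the same form. A central extension of $V$ by $\Z_2$ is determined by its quadratic form. So we may identify $G$ with $2^{1+4}_-$ in such a way that $\theta$ and $\theta_-$ agree modulo the center. Their ratio is a homomorphism $F_2\to Z(G)$, which factors through $V$. Hence they differ by an automorphism of $G$, and the actions are equivalent. \qed

\subsection{Proof of Theorem \ref{T729}}
We begin with (2). By Lemma \ref{L:peel}(3) and Proposition \ref{P:list}, we may assume that $|G|=p^5$ and $\gamma\geq2$. If the action extends, then $[\theta]\in M_0(G)$ by Lemma \ref{L:sam}. Using Lemma \ref{L:peel}(2), pinch abelian handles until the genus is two. The resulting homomorphism still has its class in $M_0(G)$, so it splits by Proposition \ref{P:p5}. Hence $\theta$ splits.

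\smallskip
For (1), let
$$N=\langle u,u_1\rangle\times\langle v,v_1,z\rangle,$$
where the first factor is $\Z_p^2$ and the second is the Heisenberg group of order $p^3$ and exponent $p$, with $[v,v_1]=z$. The assignment
$$t:\quad u\mapsto uu_1,\quad u_1\mapsto u_1z,\quad v\mapsto vv_1,\quad v_1\mapsto v_1,\quad z\mapsto z$$
respects the relations and defines an automorphism of $N$. It has order $p$, because $t^k(u)=uu_1^kz^{k(k-1)/2}$ and $p$ is odd. Put $G=N\rtimes\langle t\rangle$, a group of order $p^6$. Since $[t,u_1]=z$ and $[v_1u,v]=z^{-1}$, the quadruple
$$(a,b,c,d)=(t,\,u_1,\,v_1u,\,v)$$
defines a homomorphism $\theta:F_2\to G$. Its image contains $v_1=v^{-1}tvt^{-1}$, so it is onto.

\smallskip
\noindent{\it The action extends.}
Let $E$ be a central extension of $G$ by $\Q/\Z$ such that $\kappa_E$ vanishes on $M_0(G)$. In other words, commuting elements of $G$ have commuting lifts. Write $\{h,h'\}\in E$ for the commutator of lifts of $h$ and $h'$. Then $\{hk,h'\}=\{h,h'\}$ if $k$ commutes with $h'$, and $\{h,h'k\}=\{h,h'\}$ if $k$ commutes with $h$. Hence
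$$\{v,v_1u\}=\{v,v_1\}=\{vt,v_1\}=\{vt,u_1\}=\{t,u_1\}.$$
The four steps use, in order, the commuting pairs
$$(u,v),\qquad (t,v_1),\qquad (v_1^{-1}u_1,\,vt),\qquad (t^{-1}vt,\,u_1).$$
So $\kappa_E([\theta])=\{t,u_1\}\{v_1u,v\}$ is trivial. This holds for every such $E$, so $[\theta]\in M_0(G)$ by Section \ref{SS:toral}, and Lemma \ref{L:sam} applies.

\smallskip
\noindent{\it Every extension has $d_p(M)>0$.}
If $d_p(M)=0$, the branch link has at most two components by Lemma \ref{L:transfer}. Then \eqref{E:bord} writes $[\theta]$ as a sum of two toral classes, possibly zero. We exclude this by means of two homomorphisms defined on $H_2(G)$.

First, the exponents of $u$ and $v$ define a homomorphism $G\to\Z_p^2$. It induces $\rho:H_2(G)\to H_2(\Z_p^2)=\Z_p$, and $\rho([\theta])\neq0$.

Second, let $W$ be the $\F_p$-vector space with basis $u,u_1,u_2,v,v_1,v_2$, and let $t-1$ act by
$$u\mapsto u_1\mapsto u_2\mapsto0,\qquad v\mapsto v_1\mapsto v_2\mapsto0 .$$
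Then $t^p=1$, and $W\rtimes\langle t\rangle$ is a central extension of $G/\langle z\rangle$ with kernel $\langle u_2,v_2\rangle$. The associated homomorphism $\kappa$ satisfies $\kappa([\theta])=u_2$.

Consider the toral class $\sigma$ of a commuting pair $(h,h')$. After changing the basis of the torus, we may assume $h'\in N$. If also $h\in N$, then $\kappa(\sigma)=0$, as $W$ is abelian. Otherwise $h\in t^iN$ with $p\nmid i$. Then $t$ fixes the image of $h'$ in $N/\langle z\rangle$, so $h'\in u_1^jv_1^k\langle z\rangle$ for some $j,k$. This gives
$$\rho(\sigma)=0,\qquad\kappa(\sigma)=i(ju_2+kv_2).$$
If $k=0$, then $1=[h,h']=z^{ij}$, so $j=0$ as well.

Thus every toral class satisfies $\kappa(\sigma)\neq u_2$, and it satisfies $\kappa(\sigma)=0$ whenever $\rho(\sigma)\neq0$. Suppose that $[\theta]=\sigma_1+\sigma_2$ with both summands toral. One of them, say $\sigma_1$, has $\rho(\sigma_1)\neq0$. Then $\kappa(\sigma_1)=0$ and $\kappa(\sigma_2)=u_2$, a contradiction. \qed

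\section{Free actions all of whose extensions have large homology}

\subsection{The groups}
Fix $\gamma\geq2$, a prime $q\geq5$, a prime $p\equiv1\pmod q$, and an integer $m\geq1$ prime to $p$. Let $\xi\in\F_p^*$ have order $q$, and put
$$V=\bigl(\F_p[X]/(X^m-\xi)\bigr)^{2\gamma-2},\qquad n=\dim V=2m(\gamma-1).$$
Let $P$ be the set $V\times\Lambda^2V$ with the product
$$(v,\alpha)(v',\alpha')=(v+v',\ \alpha+\alpha'+\tfrac12\,v\wedge v').$$
The commutator of these two elements is $(0,v\wedge v')$. So commuting elements of $P$ have linearly dependent images in $V$. Let $C=\langle\tau\rangle$ be cyclic of order $qm$, and let $\tau$ act on $V$, and hence on $P$, as multiplication by $X$. Set $G=P\rtimes C$.

\begin{theo}\label{Tlarge}
The group $G$ acts freely on a surface with quotient of genus $\gamma$. Every such action has a free extension, and every extension $M$ of it, free or not, satisfies
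$$d_p(M)\geq m(\gamma-1).$$
In particular, $H_1(M;\Z)$ needs at least $g+m(\gamma-1)$ generators.
\end{theo}

One may take $q=5$, $p=11$ and $m$ any power of $5$. Then $|G|$ is odd, and the bound is arbitrarily large while $\gamma$ stays fixed.

\subsection{Proof of Theorem \ref{Tlarge}}
The subgroup $C_0=\langle\tau^m\rangle$ has order $q$. Its generator acts as the scalar $\xi$ on $V$, and as $\xi^2$ on $\Lambda^2V$.

\smallskip
\noindent{\it Existence of an action.}
Let $e_2,f_2,\ldots,e_\gamma,f_\gamma$ be the standard generators of $V$ as an $\F_p[X]$-module. The operator $\tau-1$ is invertible on $\Lambda^2V$, since $\tau^m-1$ is. Choose $\beta$ with $(\tau-1)\beta=-\sum e_i\wedge f_i$, and set
$$\theta(x_1)=\tau,\quad\theta(y_1)=(0,\beta),\quad\theta(x_i)=(e_i,0),\quad\theta(y_i)=(f_i,0)\quad(i\geq2).$$
The surface relation holds. The $C$-conjugates of the elements $(e_i,0)$ and $(f_i,0)$ generate $P/[P,P]$, and hence $P$. So $\theta$ is onto.

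\smallskip
\noindent{\it Existence of free extensions.}
By Lemma \ref{L:sam}, it suffices to show that $H_2(G)=0$. The Sylow subgroups for primes other than $p$ are cyclic, so $H_2(G)$ is a $p$-group. It is therefore enough to see that $H^2(G;\F_p)=H^2(P;\F_p)^C$ vanishes.

By the Lyndon--Hochschild--Serre spectral sequence, $H^2(P;\F_p)$ is filtered by subquotients of
$$H^2(V;\F_p),\qquad V^*\otimes(\Lambda^2V)^*,\qquad H^2(\Lambda^2V;\F_p).$$
For an elementary abelian $p$-group $U$, one has $H^2(U;\F_p)\cong U^*\oplus\Lambda^2U^*$. So the eigenvalues of $\tau^m$ on these three spaces are among $\xi^{-1},\xi^{-2},\xi^{-3},\xi^{-4}$. None of these is $1$, as $q\geq5$.

\smallskip
\noindent{\it The lower bound.}
Let $M$ be any extension of a free action of $G$ with quotient genus $\gamma$. All homology is taken with coefficients in $\F_p$. Put $G_0=P\rtimes C_0$, a subgroup of odd order and of index $m$. The surface $S/G_0$ has Euler characteristic $m(2-2\gamma)=-n$. The group $C_0$ acts on $Y=M/P$, and
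$$\chi(Y)=\tfrac12\chi(S/P)=-qn/2 .$$
Let $L_0\subset Y$ be the branch link of $M\to Y$.

We first check that $C_0$ permutes the components of $L_0$ freely. Let $K\subset M$ be a circle over a component of $L_0$. Its setwise stabilizer in $G_0$ acts freely, preserving orientation, on the boundary torus of a tubular neighborhood. So this stabilizer is abelian, and it contains a non-trivial element of $P$. An element of $G_0\setminus P$ acts on both $V$ and $\Lambda^2V$ by scalars different from $1$, so it centralizes no such element. Hence the stabilizer lies in $P$, as required.

The monodromy of $M\to Y$ gives a $C_0$-equivariant surjection $\phi:H_1(Y\setminus L_0)\to V$. Let $L\subset L_0$ consist of the components whose meridians have non-zero image, and let $k$ be the number of $C_0$-orbits of components of $L$. Let $U\subset V$ be spanned by the images of the meridians. As $C_0$ acts on $V$ by scalars, $\dim U\leq k$.

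The meridian and the longitude of a component of $L$ have commuting images in $P$. So the image of the longitude in $V$ is a multiple of that of the meridian, and it lies in $U$. Therefore $\phi$ induces an equivariant surjection
$${\rm coker}\bigl(H_1(L)\to H_1(Y)\bigr)\longrightarrow V/U .$$

Let a subscript $\xi$ denote the $\xi$-eigenspace of $\tau^m$; taking eigenspaces is exact, as $q\neq p$. We have $H_0(Y)_\xi=0$. Also $\dim H_0(L)_\xi=k$, because the components are permuted freely. The exact sequence of the pair now gives
$$\dim H_1(Y,L)_\xi\geq(n-k)+k=n .$$

The fixed set of $C_0$ in $Y$ is a link disjoint from $L$, and links have Euler characteristic zero. A fixed simplex contributes nothing to the chain complex $C_*(Y,L)_\xi$, and each free orbit of simplices outside $L$ contributes one dimension. So this complex has Euler characteristic $\chi(Y)/q=-n/2$. Its homology vanishes in degrees $0$ and $3$. Together with Lemma \ref{L:transfer}, applied to the action of $P$, this yields
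$$d_p(M)\geq\dim H_2(Y,L)_\xi=\dim H_1(Y,L)_\xi-\frac n2\geq\frac n2=m(\gamma-1).$$
This completes the proof. \qed

\subsection{Covers of a given action}
The construction in \cite{H} passes to a cover of a suitable action of a group of odd order with abelian Sylow subgroups. Theorem \ref{Tlarge} allows one to start from any extendable action.

\begin{coro}
Let $\theta_1:F_\gamma\to G_1$, with $\gamma\geq2$, define an extendable free action, and let $k\geq1$. There are a prime $p$ and an extendable free action covering this one, with the same quotient surface, all of whose extensions have $d_p(M)\geq k$.
\end{coro}
\begin{proof}
By Dirichlet's theorem, we can choose $q$, $p$ and $m\geq k$ so that the group $G$ of Theorem \ref{Tlarge} has order prime to $|G_1|$. Then $(\theta_1,\theta):F_\gamma\to G_1\times G$ is onto. It has the same class as $(\theta_1,1)$, because $H_2(G_1\times G)=H_2(G_1)$. So the corresponding surface is freely bordant to $|G|$ copies of the original one, and the action extends. If $M$ is any extension, then $M/G_1$ is an extension of the action given by $\theta$. Lemma \ref{L:transfer}, with $L=\emptyset$, gives $d_p(M)\geq d_p(M/G_1)\geq k$.
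\end{proof}

\section{Final Remarks}

We close with two limits on what can be asked of Theorem \ref{Tlarge}. First, $\F_p$ cannot be replaced by $\Q$. The proof uses equivariant surgery, following Cooper and Long \cite{CL}.

\begin{prop}
An extendable free action has an extension with $H_2(M;\Q)=0$. This extension can be chosen free if the action has a free extension.
\end{prop}
\begin{proof}
The space $H_2(M;\Q)$ is dual to $H_1(M,S;\Q)$. If it is non-zero, choose a closed oriented surface $\Sigma$ and a knot $K$ in $M$ with $\Sigma\cdot K\neq0$. By general position, the translates $hK$, for $h\in G$, are disjoint. Let $M'$ be their exterior. Let $\mu,\lambda:\Q G\to H_1(M',S;\Q)$ be the equivariant maps that send $1$ to a meridian and to a longitude of $K$. Then ${\rm coker}\,\mu=H_1(M,S;\Q)$. Equivariant surgery with slope $j\mu+\lambda$ produces an extension $M_j$, with no new fixed points, such that $H_1(M_j,S;\Q)={\rm coker}(j\mu+\lambda)$.

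Put $v=\sum_h(\Sigma\cdot hK)\,h$. The surface $\Sigma\cap M'$ shows that $\mu(v)=0$. The image of $\lambda(v)$ in $H_1(M,S;\Q)$ pairs with $\Sigma$ to give $\sum_h(\Sigma\cdot hK)^2>0$, so $\lambda(v)\notin{\rm im}\,\mu$. Choose $v_1,\ldots,v_r$ whose images under $\mu$ form a basis of ${\rm im}\,\mu$. For large $j$, the vectors $(\mu+\lambda/j)(v_i)$ and $\lambda(v)$ are independent. So $j\mu+\lambda$ has larger rank than $\mu$, and we conclude by induction.
\end{proof}

Second, the group has to vary with $\gamma$.

\begin{prop}
For each finite group $G$, only finitely many free actions of $G$, up to topological equivalence, extend but not to a handlebody.
\end{prop}
\begin{proof}
Dunfield and Thurston \cite[Section 6]{DT} proved that, for $\gamma$ large in terms of $G$, two surjections $F_\gamma\to G$ with the same class in $H_2(G)$ define equivalent actions. The group $H_2(G)$ is finite. So it suffices to show that the class of an extendable action is represented, in every large genus, by an action with a Schottky system.

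By \eqref{E:bord}, such a class is represented by the surface $T$. The meridians of the edges and circles of $\Gamma$ cut $T$ into pieces whose lifts are planar. Form the connected sum of the components of $T$ with tori of monodromy $(h,1)$, one for each $h\in G$, and with any number of tori of trivial monodromy. The result is surjective and has the same class. The meridians, the connected sum loops, and one non-dividing loop in each new torus form a Schottky system.
\end{proof}

\end{document}
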